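\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}
\title[Coagulation equations with homogeneity one]{An $H$-theorem and convergence to the $N$-wave for coagulation equations with homogeneity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{coagulation, entropy, logarithmic moment, $N$-wave}
\subjclass{45K05, 35B40}

\begin{abstract}
For diagonally dominant coagulation kernels with homogeneity one which are not too concentrated near the diagonal, Herrmann, Niethammer, and Vel\'azquez conjectured that the distribution of mass with respect to the logarithm of the size approaches an $N$-wave of the Burgers equation. This is proved for an open set of kernels containing $(xy)^\alpha(x+y)^{1-2\alpha}$, $1\le\alpha\le 3$, and for every initial measure with finite mass and finite $x|\ln x|$-moment. The proof couples the $x\ln x$-moment with an $H$-theorem for pure coagulation.
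\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

When clusters of sizes $x$ and $y$ merge irreversibly at the rate $K(x,y)=K(y,x)\ge0$, their size distribution $f$ obeys Smoluchowski's equation
\begin{subequations}\label{a1}
\begin{align}
\partial_t f(t,x) & = \frac12\int_0^x K(y,x-y)f(t,y)f(t,x-y)\dd y - f(t,x)\int_0^\infty K(x,y)f(t,y)\dd y\ , \\
f(0) & = f^{in}\ ,
\end{align}
\end{subequations}
for $(t,x)\in(0,\infty)^2$. The total mass $\varrho=\int_0^\infty xf^{in}(\mathrm{d}x)$ is carried towards ever larger sizes, and the way this happens depends on the degree of homogeneity of $K$. Below one, self-similar growth is expected. Above one, mass is typically lost in finite time, which is known as \textit{gelation}. We refer to \cite{BLL19,Leyv03} for both regimes.

This paper deals with the borderline degree one. Following van Dongen and Ernst \cite{vDE88}, such kernels are split into two classes. If $K(0,1)>0$, self-similar solutions with finite mass are still available. They are classified, together with their domains of attraction, for $K(x,y)=x+y$ in \cite{MePe04}, and some are constructed for general kernels in \cite{BNV19}. If $K(x,1)$ vanishes algebraically as $x\to0$, the kernel is called \textit{diagonally dominant}. The self-similar ansatz is then inconsistent with a finite mass, and formal arguments predict a typical size of order $e^{C\sqrt t}$ \cite{Leyv03,vDE88}.

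A precise conjecture for the second class is due to Herrmann, Niethammer, and Vel\'azquez \cite[Section~3]{HNV17}. They observe that $u(t,z)=e^{2z}f(t,e^z)$, the mass density in the variable $z=\ln x$, formally solves the Burgers equation $\partial_tu+A\partial_z(u^2)=0$ on large scales, with
\begin{equation}
A:=\int_0^\infty K(x,1)\ln\left(1+\frac1x\right)\frac{\mathrm{d}x}{x}\ . \label{a2}
\end{equation}
In view of the large time behaviour of entropy solutions to that equation \cite{LiPi84}, they expect $u$ to approach the $N$-wave
\begin{equation}
\mathcal N(t,z):=\frac{z}{2At}\,\mathbf 1_{(0,2\sqrt{A\varrho t})}(z)\ . \label{a3}
\end{equation}
Up to a constant factor, their model family is
\begin{equation}
K_\alpha(x,y)=(xy)^\alpha(x+y)^{1-2\alpha}\ ,\qquad\alpha>0\ . \label{a4}
\end{equation}
Their simulations support the conjecture for moderate $\alpha$. For large $\alpha$ they find that constant states $u$ are unstable, so that some condition on $K$ should be needed. As far as we know, the only proof of convergence in the literature concerns the diagonal kernel $x^2\delta_{x-y}$ \cite[Section~3.2]{HNV17}. Equation~\eqref{a1} then reduces to the upwind scheme for the Burgers equation studied in \cite{BNK12}, which has a maximum principle, an $L^1$-contraction, and a one-sided Lipschitz bound. None of these tools is at hand for \eqref{a4}, whose travelling waves oscillate for moderate $\alpha$ according to \cite{HNV17}.

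We prove the conjecture for an open set of kernels of the form
\begin{subequations}\label{a5}
\begin{equation}
K(x,y)=\frac{xy}{x+y}\,k\left(\frac{x}{x+y}\right)\ ,\qquad (x,y)\in(0,\infty)^2\ , \label{a5a}
\end{equation}
where, for some $\gamma\in(0,1]$,
\begin{equation}
k\in C^{0,\gamma}([0,1])\ ,\qquad k(\theta)=k(1-\theta)\ge0\ ,\quad\theta\in[0,1]\ . \label{a5b}
\end{equation}
\end{subequations}
The kernel $K_\alpha$, $\alpha\ge1$, corresponds to $k_\alpha(\theta):=[\theta(1-\theta)]^{\alpha-1}$. With $k$ we associate the even and exponentially decaying function
\begin{equation}
\Lambda_k(h):=k\left(\frac1{1+e^h}\right)-k\left(e^{-|h|}\right)\ ,\qquad h\in\R\ , \label{a6}
\end{equation}
and we say that $k$ is \textit{dissipative} if
\begin{equation}
k>0\ \text{ in }\ (0,1)\qquad\text{and}\qquad\int_\R\Lambda_k(h)e^{-i\xi h}\dd h\ge0\ ,\quad\xi\in\R\ . \label{a7}
\end{equation}
Our main result reads as follows.

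\begin{theorem}\label{Thm1}
Let $\gamma\in(0,1]$ and let $k_\star$ be a dissipative function satisfying \eqref{a5b}. There is $\eta>0$ with the following property. Let $K$ be given by \eqref{a5} with $\|k-k_\star\|_{C^{0,\gamma}}\le\eta$, and let $f^{in}$ be a non-negative measure on $(0,\infty)$ such that
\begin{equation}
\varrho:=\int_0^\infty xf^{in}(\mathrm{d}x)\in(0,\infty)\ ,\qquad\int_0^\infty x|\ln x|f^{in}(\mathrm{d}x)<\infty\ . \label{a8}
\end{equation}
Denote by $f$ the unique weak solution to \eqref{a1}, see Definition~\ref{Def1}.
\begin{itemize}
\item[(a)] For every $N\ge0$,
\begin{equation*}
\lim_{t\to\infty}\ \sup_{t^{-N}\le b\le1}\ \sum_{i\in\mathbb Z}\left|\int_{[e^{ib},e^{(i+1)b})}xf(t,\mathrm{d}x)-\int_{ib}^{(i+1)b}\mathcal N(t,z)\dd z\right|=0\ .
\end{equation*}
\item[(b)] The logarithmic moment satisfies
\begin{equation*}
\lim_{t\to\infty}\frac1{\sqrt t}\int_0^\infty x\ln x\,f(t,\mathrm{d}x)=\frac43\sqrt{A\varrho^3}\ .
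\end{equation*}
\item[(c)] If $f^{in}$ has a density, then so has $f(t)$, and the entropy
\begin{equation*}
\int_0^\infty xf(t,x)\ln\left(x^2f(t,x)\right)\dd x\in(-\infty,\infty]
\end{equation*}
is a non-increasing function of time.
\end{itemize}
\end{theorem}

Dissipative functions form a convex cone, which contains a continuum of members of the family \eqref{a4}.

\begin{theorem}\label{Thm2}
The function $k_\alpha$ is dissipative for all $\alpha\in[1,3]$. Consequently, there is $\alpha_0>3$ such that statements \emph{(a)--(c)} of Theorem~\ref{Thm1} hold for $K=K_\alpha$, $\alpha\in[1,\alpha_0)$, and all $f^{in}$ satisfying \eqref{a8}.
\end{theorem}

For instance, if $K(x,y)=xy/(x+y)$, then $A=\pi^2/6$. In the sense of (a), $f(t,x)$ then behaves as $3\ln x/(\pi^2tx^2)$ for $1<x<\exp(\pi\sqrt{2\varrho t/3})$, and the other sizes carry a vanishing amount of mass.

\begin{remark}
Neither regularity nor closeness to the $N$-wave is required of $f^{in}$. In particular, the discrete coagulation equation with monodisperse data is covered. The solution is then atomic for all times, so that convergence in total variation is impossible and some averaging is needed in \emph{(a)}. The choice $b=\ln2$ gives the counterpart of the result of \cite{HNV17} for the diagonal kernel.
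\end{remark}

The starting point of the proof is an idea of Lauren\c cot \cite{Laur19}, devised for coagulation-fragmentation equations with balanced growth. At a critical scaling, he follows the moment $\int x\ln x\,f\dd x$ and closes the estimate by adding a second functional with a suitable coefficient. We use this idea twice. First, the entropy in (c) is $\int xf\ln f\dd x+2\int x\ln x\,f\dd x$. Its first part is a convex functional of the type introduced by Burobin \cite{Buro83}, see also \cite[Lemma~2.7]{Laur19}, and the logarithmic moment makes the sum invariant under dilations. Its derivative is then a non-positive term plus a convolution form in $z$, whose sign is governed by \eqref{a7}. Second, when $A=\varrho=1$, the functional
\begin{equation}
\int_\R\left(1-\sqrt{V}\right)u\ln\left(u\sqrt t\right)\dd z+\frac1{2\sqrt t}\int_0^\infty x\ln x\,f\dd x\ ,\qquad V(t,z):=\int_{-\infty}^zu(t,y)\dd y\ , \label{a9}
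\end{equation}
turns out to be an approximate Lyapunov functional which selects the $N$-wave. Two further ingredients make this rigorous. One is a nonlinear Poincar\'e inequality for the entropy dissipation. The other is a mollification by the Cauchy law, which almost commutes with the coagulation operator in total variation and allows us to handle measures.

That a single convex entropy suffices to select the admissible solution of the Burgers equation goes back to \cite{DOW04,Pano94}, and the entropy $u\ln u$ is used for other nonlocal conservation laws in \cite{CCS19}. These works guided the argument, though their results are not needed.

\begin{remark}
The range of $\alpha$ in Theorem~\ref{Thm2} is presumably not optimal. Our proof does not reach $\alpha\in(0,1)$, for which \eqref{a5b} fails, nor the values between $\alpha_0$ and the onset of instability observed in \cite{HNV17}. We also do not obtain a rate of convergence.
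\end{remark}

\section{Weak Solutions: Large Time Behaviour}\label{sec2}

In this section, $K$ is given by \eqref{a5} and $f^{in}$ satisfies \eqref{a8}. Integrals without limits are over $\R$, $\|\cdot\|_p$ is the norm of $L^p(\R)$, and $\ln_-s:=\max\{-\ln s,0\}$. Unless stated otherwise, $C$ denotes a positive constant depending only on $k$, $\gamma$, $f^{in}$, and the number $N$ in Theorem~\ref{Thm1}~(a).

\subsection{Weak Solutions}\label{sec2.1}

\begin{definition}\label{Def1}
A weak solution to \eqref{a1} is a vaguely continuous family $(f(t))_{t\ge0}$ of non-negative measures on $(0,\infty)$, with locally bounded first moment and $f(0)=f^{in}$, such that
\begin{equation*}
\frac{\mathrm d}{\mathrm dt}\int_0^\infty\vartheta(x)f(t,\mathrm dx)=\frac12\int_0^\infty\!\!\int_0^\infty K(x,y)\left[\vartheta(x+y)-\vartheta(x)-\vartheta(y)\right]f(t,\mathrm dx)f(t,\mathrm dy)
\end{equation*}
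holds in integrated form for all $\vartheta\in C_c((0,\infty))$.
\end{definition}

Let $u(t)$ be the image of $xf(t,\mathrm dx)$ under $x\mapsto\ln x$, and set
\begin{equation*}
a(h):=K(e^h,1)=\theta k(\theta)\ \text{ with }\ \theta=\frac1{1+e^{-h}}\ ,\qquad j(h):=\ln\left(1+e^{-h}\right)\ .
\end{equation*}
The function $a$ is bounded and $\gamma$-H\"older continuous on $\R$, and
\begin{equation}
0<j(h)\le1+|h|\ ,\qquad a(h)j(h)\le C(1+|h|)e^{-|h|}\ ,\qquad\int aj\dd h=A\ . \label{b1}
\end{equation}
Choosing $\vartheta(x)=x\psi(\ln x)$, we see that \eqref{a1} is equivalent to $\partial_tu=Q(u)$, where
\begin{equation}
\int\psi\,Q(w):=\int\mathcal L_w\psi\ w(\mathrm dz)\ ,\quad \mathcal L_w\psi(z):=\int a(z-y)\left[\psi(z+j(z-y))-\psi(z)\right]w(\mathrm dy)\ . \label{b2}
\end{equation}
Note that $z+j(z-y)=\ln(e^z+e^y)$. For $w\in L^1(\R)$ we have $Q(w)\in L^1(\R)$ and $Q(w)=-\partial_zJ(w)$, with
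\begin{equation*}
J(w)(z):=\int a(h)\int_0^{j(h)}w(z-s)w(z-s-h)\dd s\dd h\ .
\end{equation*}
We write $\|w\|$ for the total variation norm and $\|w\|_*:=\|(1+|z|)w\|$.

\begin{lemma}\label{Lem1}
There is a unique weak solution to \eqref{a1}. The map $t\mapsto u(t)$ is $C^1$ for $\|\cdot\|_*$, and takes its values in $L^1(\R)$ if $u(0)\in L^1(\R)$. Moreover, $t\mapsto\int z\,u(t,\mathrm dz)$ is non-decreasing and
\begin{equation}
\|u(t)\|=\varrho\ ,\qquad\int_{-\infty}^0|z|\,u(t,\mathrm dz)\le C\ ,\qquad\|u(t)\|_*\le C(1+t)\ . \label{b3}
\end{equation}
\end{lemma}

\begin{proof}
Since $a$ is bounded and $|\ln(e^z+e^y)|\le1+|z|+|y|$, the bilinear map defining $Q$ satisfies
\begin{equation}
\|Q(w,w')\|\le C\|w\|\|w'\|\ ,\qquad\|Q(w,w')\|_*\le C\left(\|w\|_*\|w'\|+\|w\|\|w'\|_*\right)\ . \label{b4}
\end{equation}
Uniqueness follows from Gronwall's lemma and local existence from the Cauchy--Lipschitz theorem. The solution is non-negative, because the gain term preserves positivity and the loss term is $u$ times a bounded function. We now take $\psi=1$, the non-increasing function $\psi=\max\{-z,0\}$, and $\psi=z$ in \eqref{b2}. As $0\le aj\le C$, this gives \eqref{b3}, the monotonicity, and global existence.
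\end{proof}

\begin{lemma}\label{Lem2}
Let $g(h):=k(e^{-h})-a(h)$ for $h>0$ and $g(h):=-a(h)$ for $h\le0$. Then
\begin{equation}
\int\mathcal L_wF\dd z=\int F\,(g*w)\dd z\ ,\qquad F,w\in L^1(\R)\ . \label{b5}
\end{equation}
In addition, $g(h)+g(-h)=-\Lambda_k(h)$ for $h\ne0$, and
\begin{equation}
|g(h)|\le2\|k\|_{C^{0,\gamma}}e^{-\gamma|h|}\ ,\qquad\int g\dd h=0\ ,\qquad\int hg\dd h=A\ . \label{b6}
\end{equation}
\end{lemma}

\begin{proof}
The variable $h'=h+j(h)=\ln(1+e^h)$ satisfies $\mathrm dh'=\theta\dd h$ and $e^{-h'}=1-\theta$. Hence
\begin{equation}
\int a(h)\left[F(h+j(h))-F(h)\right]\dd h=\int gF\dd h\ , \label{b7}
\end{equation}
which gives \eqref{b5}. The relation with $\Lambda_k$ follows from $a(h)+a(-h)=k(\theta)$. The bound on $g$ is clear for $h\le0$. For $h>0$ it follows from $g(h)=k(e^{-h})-k(1-\theta)+(1-\theta)k(\theta)$ and $0<1-\theta<e^{-h}$. Finally, let $\varphi\in C_c^1(\R)$ be equal to one near the origin. Take $F(h)=\varphi(h/n)$ and $F(h)=h\varphi(h/n)$ in \eqref{b7} and let $n\to\infty$, using \eqref{b1}.
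\end{proof}

\subsection{Local Oscillations}\label{sec2.2}

Set $\nu:=\gamma/5$ and $\omega(z):=\nu e^{-\nu|z|}/2$. For a non-negative $w\in L^1(\R)\cap L^\infty(\R)$, we define its local average $\bar w:=\omega*w$ and its local oscillation
\begin{equation*}
\sigma_w(z):=\inf_{\kappa\in\R}\left(\int\omega(z-y)\,d(y,\kappa)^2\dd y\right)^{1/2}\ ,\qquad d(y,\kappa):=\int_y^{y+1}|w(s)-\kappa|\dd s\ .
\end{equation*}
Both $\bar w$ and $\sigma_w$ are bounded by $\|w\|_1$. Since $\omega(z+s)\le e^{\nu|s|}\omega(z)$,
\begin{equation}
\bar w(z+s)\le e^{\nu|s|}\bar w(z)\ ,\qquad\sigma_w(z+s)\le e^{\nu|s|}\sigma_w(z)\ . \label{b8}
\end{equation}

\begin{lemma}\label{Lem3}
The following estimates hold, the constants in \emph{(i)} and \emph{(ii)} depending only on $\gamma$.
\begin{itemize}
\item[(i)] If $|\varphi|\le\omega$, then $|\varphi*w-\bar w\int\varphi|\le C\sigma_w$. In particular,
\begin{equation}
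|\bar w'|\le C\min\{\bar w,\sigma_w\}\ ,\qquad|\bar w(z+s)-\bar w(z)|\le Ce^{\nu|s|}\sigma_w(z)\ . \label{b9}
\end{equation}
\item[(ii)] We have $\int_z^{z+1}w\le C\bar w(z)$ and $\int_z^{z+1}|w-\bar w|\le C\sigma_w(z)$. Hence, if $0\le F(z+s)\le3F(z)$ for all $z\in\R$ and $|s|\le1$, then
\begin{equation}
\int wF\dd z\le C\int\bar wF\dd z\ ,\qquad\int|w-\bar w|F\dd z\le C\int\sigma_wF\dd z\ . \label{b10}
\end{equation}
\item[(iii)] $|\omega*J(w)-A\bar w^2|\le C(\bar w\sigma_w+\sigma_w^2)$.
\end{itemize}
\end{lemma}

By \eqref{b8}, we may take $F=\bar w$, $\sigma_w$, or $\sigma_w^2/\bar w$ in \eqref{b10}.

\begin{proof}
For all $\kappa\in\R$,
\begin{equation*}
|\bar w(z)-\kappa|\le\int\omega(z-y)|w(y)-\kappa|\dd y\le C\int\omega(z-y)d(y,\kappa)\dd y\ .
\end{equation*}
As $d(y,\bar w(z))\le d(y,\kappa)+|\bar w(z)-\kappa|$, the Cauchy--Schwarz inequality and an optimisation in $\kappa$ give
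\begin{equation}
\left(\int\omega(z-y)|w(y)-\bar w(z)|\dd y\right)^2+\int\omega(z-y)d(y,\bar w(z))^2\dd y\le C\sigma_w(z)^2\ . \label{b11}
\end{equation}
This implies (i), and \eqref{b9} is obtained with multiples of $\omega'$ and $\omega(\cdot+s)$. Assertion (ii) follows from \eqref{b9}, \eqref{b11}, and Fubini's theorem.

For (iii), we write
\begin{equation*}
\omega*J(w)(z)=\iint B(z-y,y-y')w(y)w(y')\dd y\dd y'\ ,\qquad B(s,h):=a(h)\int_0^{j(h)}\omega(s-s')\dd s'\ .
\end{equation*}
By \eqref{b1}, $\iint B=A$ and $0\le B(s,h)\le C\omega(s)e^{-|h|/2}$. Since $\nu\le1/5$, it follows that
\begin{equation*}
B(z-y,y-y')\le C\min\{\omega(z-y),\omega(z-y')\}\,e^{-|y-y'|/4}\ .
\end{equation*}
Insert $w=\kappa+(w-\kappa)$ with $\kappa=\bar w(z)$. The constant term is $A\kappa^2$, and the two linear terms are bounded by $C\kappa\sigma_w(z)$ by \eqref{b11}. In the quadratic term, we replace $B$ by the above majorant, which varies by a bounded factor on unit squares. We may thus replace $|w(y)-\kappa||w(y')-\kappa|$ by $Cd(y,\kappa)d(y',\kappa)\le C[d(y,\kappa)^2+d(y',\kappa)^2]$, and \eqref{b11} bounds the result by $C\sigma_w(z)^2$.
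\end{proof}

\subsection{Entropy Dissipation}\label{sec2.3}

For a bounded weight $Z\ge0$, we define
\begin{equation*}
D_Z(w):=\int_{-4}^4\int a(h)Z(z+j(h))\,w(z-h)\left(\sqrt{w(z+j(h))}-\sqrt{w(z)}\right)^2\dd z\dd h\ ,
\end{equation*}
and $D:=D_1$. This quantity measures how far $w$, viewed as a function of the size, is from being invariant under translations drawn from $w$ itself. We show that it controls $\sigma_w$. We begin on the circle, with a quantitative form of the classical fact that idempotent probability measures are Haar measures of subgroups \cite{KaIt40}.

\begin{lemma}\label{Lem4}
There is a universal constant $C$ such that, for all non-negative $\phi\in L^2(\R/\mathbb Z)$,
\begin{equation*}
\|\phi\|_{L^2}^2\inf_{\kappa\in\R}\|\phi-\kappa\|_{L^2}^2\le CI\ ,\qquad I:=\int_0^1\!\!\int_0^1\phi(y)^2\left(\phi(x+y)-\phi(x)\right)^2\dd x\dd y\ .
\end{equation*}
\end{lemma}

\begin{proof}
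We may assume that $p:=\phi^2$ has integral one, and that $2\sqrt I\le1/100$, the other case being trivial. By the Cauchy--Schwarz inequality, the Fourier coefficients of $p$ satisfy
\begin{equation*}
|\hat p(n)||1-\hat p(n)|\le\int_0^1\!\!\int_0^1p(y)|p(x+y)-p(x)|\dd x\dd y\le2\sqrt I\le\frac1{100}\ .
\end{equation*}
Thus, for each $n$, either $|\hat p(n)|\le1/50$ or $|1-\hat p(n)|\le1/50$. Since $1-\mathrm{Re}\,\hat p(2n)\le4(1-\mathrm{Re}\,\hat p(n))$, the second alternative passes from $n$ to $2n$. The Riemann--Lebesgue lemma therefore excludes it for $n\ne0$. Hence $I=2\sum_n(1-\mathrm{Re}\,\hat p(n))|\hat\phi(n)|^2\ge\sum_{n\ne0}|\hat\phi(n)|^2$.
\end{proof}

\begin{lemma}\label{Lem5}
There is $C>0$ depending only on $\gamma$ such that, for all non-negative $w\in L^1(\R)\cap L^\infty(\R)$,
\begin{equation*}
\|\sigma_w\|_2^2\,\min_{[-4,4]}a\le CD(w)\ .
\end{equation*}
\end{lemma}

\begin{proof}
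Fix $z\in\R$ and set $p(x):=w(z+\ln x)$, $\phi:=\sqrt p$,
\begin{equation*}
e(y):=\int_1^{32}(\phi(x+y)-\phi(x))^2\dd x\ ,\qquad I(z):=\int_1^{16}p(y)e(y)\dd y\ ,\qquad m:=\int_1^8p\dd x\ .
\end{equation*}
We claim that
\begin{equation}
\Omega(z):=\inf_{\kappa\in\R}\int_z^{z+2}|w-\kappa|\dd s\le C\sqrt{I(z)}\ . \label{b12}
\end{equation}
Since $e^2<8$, we may assume that $m>0$. One of the intervals $[1,2]$, $[2,4]$, $[4,8]$ has $p$-measure at least $m/3$. Its part lying to the left of a median has $p$-measure at least $m/6$, and thus contains a point $y_0$ such that
\begin{equation*}
e(y_0)\le\frac{6I(z)}m\ ,\qquad m':=\int_{y_0}^{2y_0}p\dd x\ge\frac m6\ .
\end{equation*}
Let $\tilde\phi$ be the $y_0$-periodic function which coincides with $\phi$ on $[y_0,2y_0)$. Each point of $[1,32]$ is joined to $[y_0,2y_0)$ by at most $32$ steps of length $y_0$ within $[1,32]$. Therefore $\int_1^{32}(\phi-\tilde\phi)^2\le Ce(y_0)$, and
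\begin{equation*}
\int_{y_0}^{2y_0}\!\!\int_{y_0}^{2y_0}\tilde\phi(y)^2\left(\tilde\phi(x+y)-\tilde\phi(x)\right)^2\dd x\dd y\le2I(z)+Cm'e(y_0)\ .
\end{equation*}
As $y_0\in[1,8]$, Lemma~\ref{Lem4} yields $\inf_\kappa\int_1^8(\phi-\kappa)^2\le CI(z)/m$. The infimum is attained at the mean $\kappa$ of $\phi$ on $(1,8)$, for which $\int_1^8(\phi+\kappa)^2\le4m$. Hence $\int_1^8|p-\kappa^2|\le C\sqrt{I(z)}$, which proves \eqref{b12}.

Integrating the square of \eqref{b12} and using $\ln32<4$, we obtain $\|\Omega\|_2^2\min_{[-4,4]}a\le CD(w)$. It remains to compare $\sigma_w$ with $\Omega$. The function $w_1(z):=\int_z^{z+1}w$ satisfies $d(z,w_1(z))\le2\Omega(z)$ and $|w_1(z+s)-w_1(z)|\le2\Omega(z)$ for $s\in[0,1]$. Thus $\|w_1(\cdot+s)-w_1\|_2\le2(1+|s|)\|\Omega\|_2$ for all $s\in\R$. Taking $\kappa=w_1(z)$ in the definition of $\sigma_w(z)$, and using $d(y,w_1(z))\le2\Omega(y)+|w_1(y)-w_1(z)|$, we conclude that $\|\sigma_w\|_2\le C\|\Omega\|_2$.
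\end{proof}

We can now choose the number $\eta$ of Theorem~\ref{Thm1}.

\begin{corollary}\label{Cor6}
Let $k_\star$ be dissipative. There is $\eta>0$, depending only on $k_\star$ and $\gamma$, such that, if $\|k-k_\star\|_{C^{0,\gamma}}\le\eta$, then
\begin{equation}
\int w\,(g*w)\dd z\le\frac12D(w)\qquad\text{and}\qquad\|\sigma_w\|_2^2\le CD(w) \label{b13}
\end{equation}
for all non-negative $w\in L^1(\R)\cap L^\infty(\R)$.
\end{corollary}

\begin{proof}
Here the constants depend only on $k_\star$ and $\gamma$. For small $\eta$, $a$ is bounded from below on $[-4,4]$ by such a constant, and Lemma~\ref{Lem5} gives the second inequality. The function $\varphi:=\Lambda_{k_\star}-\Lambda_k$ is even. By Lemma~\ref{Lem2}, whose proof does not use the sign of $k$, it has zero integral and $|\varphi(h)|\le4\eta e^{-\gamma|h|}$. By \eqref{a7} and Plancherel's theorem,
\begin{align*}
2\int w\,(g*w)&=-\int w\,(\Lambda_k*w)\le\int w\,(\varphi*w)\\
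&=\int(w-\bar w)\left(\varphi*w+\varphi*\omega*w\right)-\frac12\int\varphi(h)\|\bar w(\cdot+h)-\bar w\|_2^2\dd h\ .
\end{align*}
Both $\varphi$ and $\varphi*\omega$ have zero integral and are bounded by $C\eta\omega$. Lemma~\ref{Lem3}~(i)--(ii) then bounds the right-hand side by $C\eta\|\sigma_w\|_2^2\le C\eta D(w)$, and it suffices to decrease $\eta$.
\end{proof}

From now on we assume \eqref{b13}. Replacing $u(t)$ by $u(t/(A\varrho))/\varrho$ and $k$ by $k/A$, which preserves \eqref{b13}, we also assume that
\begin{equation*}
A=\varrho=1\ .
\end{equation*}

\subsection{Approximation}\label{sec2.4}

Let $T$ be a large time horizon and set $\varepsilon:=T^{-q}$ with $q:=\max\{8/\gamma,2N+2\}$. Let $Y$ be a random variable following the Cauchy law with centre $1$ and width $\varepsilon$, conditioned on $|Y-1|\le\sqrt\varepsilon$. The density $\rho$ of $\ln Y$ is bounded by $C/\varepsilon$ and supported in $[-2\sqrt\varepsilon,2\sqrt\varepsilon]$. For $t\in[0,T]$, we define the probability density
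\begin{equation*}
v(t,z):=(1-\varepsilon)(\rho*u(t))(z)+\frac\varepsilon2e^{-|z|}\ ,
\end{equation*}
and abbreviate $\sigma:=\sigma_{v(t)}$, $\mathcal L:=\mathcal L_{v(t)}$, and $M(t):=\int zv(t,z)\dd z$. These objects depend on $T$, but the constants do not. By \eqref{b3},
\begin{equation}
\frac\varepsilon2e^{-|z|}\le v\le\frac C\varepsilon\ ,\qquad\|v(t)\|_*\le CT\ ,\qquad\int_{-\infty}^0|z|v\dd z+\left|M(t)-\int z\,u(t,\mathrm dz)\right|\le C\ . \label{b14}
\end{equation}

\begin{lemma}\label{Lem7}
The residual $\mathcal R:=\partial_tv-Q(v)$ satisfies $\|\mathcal R(t)\|_*\le CT^{-3}$ for $t\in[0,T]$.
\end{lemma}

\begin{proof}
By \eqref{b3} and \eqref{b4}, $\mathcal R$ differs from $\rho*Q(u)-Q(\rho*u)$ by at most $C\varepsilon T$ in the norm $\|\cdot\|_*$. Let $\psi$ be a Borel function with $|\psi(z)|\le1+|z|$ and let $Y'$ be an independent copy of $Y$. With $z':=\ln(e^z+e^y)$ and $\theta:=e^{z-z'}$, the integral $\int\psi\,Q(\rho*u)$ is equal to
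\begin{equation*}
\mathbb E\iint a\left(z-y+\ln\frac{Y}{Y'}\right)\left[\psi\big(z'+\ln(\theta Y+(1-\theta)Y')\big)-\psi(z+\ln Y)\right]u(\mathrm dz)u(\mathrm dy)\ .
\end{equation*}
Replacing the first factor by $a(z-y)$ costs at most $C\varepsilon^{\gamma/2}\|u\|_*$. Next, a convex combination of two independent variables with the same Cauchy law has again that law, and the conditioning changes each law by $O(\sqrt\varepsilon)$ in total variation. Replacing $\theta Y+(1-\theta)Y'$ by $Y$ thus costs at most $C\sqrt\varepsilon\|u\|_*$. What remains is $\int\psi\,(\rho*Q(u))$. Since $\varepsilon^{\gamma/2}\le T^{-4}$, the lemma follows.
\end{proof}

To handle small values of the logarithm, we use
\begin{equation}
s\ln_-\left(\frac s\lambda\right)\le\frac{s|z|}R+\lambda e^{-|z|/R}\ ,\qquad s,\lambda,R>0\ ,\ z\in\R\ , \label{b15}
\end{equation}
which follows from $s\ln(s'/s)\le s'$ with $s'=\lambda e^{-|z|/R}$. Applying it with $(T^{-7},T^4)$ in place of $(\lambda,R)$, we obtain the following rule. If $\lambda\in[T^{-1},1]$, $0\le w\le C/\varepsilon$, and $\|w\|_*\le CT$, then
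\begin{equation}
\left\|w\ln(w/\lambda)-\chi(w)\right\|_1\le CT^{-3}\ ,\qquad\chi(s):=s\ln\left(\max\{s,T^{-7}\}/\lambda\right)\ . \label{b16}
\end{equation}
Here $\chi(0)=0$ and $\chi$ has Lipschitz constant at most $C\ln T$ on $[0,C/\varepsilon]$. In particular, $\int v|\ln(v/\lambda)|\le C\ln T$.

\begin{lemma}\label{Lem8}
Let $Z\ge0$ be bounded and Lipschitz continuous in $(t,z)$. Let $\lambda$ be a $C^1$-function of time with values in $[T^{-1},1]$, and set $L:=\ln(v/\lambda)$. Then
\begin{equation}
\begin{split}
\frac{\mathrm d}{\mathrm dt}\int ZvL\dd z&\le\int vL\left(\partial_tZ+\mathcal LZ\right)\dd z+\int Zv\,(g*v)\dd z-D_Z(v)\\
&\qquad-\frac{\lambda'}\lambda\int Zv\dd z+C\|Z\|_\infty T^{-2}\ .
\end{split} \label{b17}
\end{equation}
In particular,
\begin{equation}
\frac{\mathrm d}{\mathrm dt}\int v\ln v\dd z+\frac{\|\sigma\|_2^2}{C}\le CT^{-2}\ ,\qquad\int_0^T\|\sigma\|_2^2\dd t\le C\ln T\ . \label{b18}
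\end{equation}
\end{lemma}

\begin{proof}
By \eqref{b14}, $|L|\le C\ln T+|z|$. Hence all the integrals below converge absolutely, $\int ZvL$ is absolutely continuous in time, and its derivative is
\begin{equation*}
\int vL\,\partial_tZ+\int v\,\mathcal L\big(Z(L+1)\big)-\frac{\lambda'}\lambda\int Zv+\int Z(L+1)\mathcal R\ .
\end{equation*}
The last term is handled by Lemma~\ref{Lem7}. With $z':=z+j(h)$, the second one is
\begin{equation*}
\int v(L+1)\mathcal LZ\dd z+\iint a(h)v(z-h)Z(z')\,v(z)\ln\frac{v(z')}{v(z)}\dd z\dd h\ .
\end{equation*}
Since $s\ln(s'/s)\le s'-s-(\sqrt{s'}-\sqrt s)^2$, the double integral is at most
\begin{equation*}
\iint a(h)v(z-h)Z(z')\left[v(z')-v(z)\right]\dd z\dd h-D_Z(v)=\int\mathcal L(Zv)\dd z-\int v\,\mathcal LZ\dd z-D_Z(v)\ .
\end{equation*}
Together with \eqref{b5}, this gives \eqref{b17}. The choice $Z=\lambda=1$, with \eqref{b13} and \eqref{b16}, gives \eqref{b18}.
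\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}~(c): $H$-theorem]
By uniqueness, it suffices to compare a fixed time $t>0$ with time zero. By convexity, $\int v(0)\ln v(0)\le(1-\varepsilon)\int u(0)\ln u(0)+C\varepsilon$. As $T\to\infty$, $\|v(t)-u(t)\|_*\to0$. Fatou's lemma, applied to $v\ln v+|z|v+e^{-|z|}$, which is non-negative by \eqref{b15}, and \eqref{b18} then give $\int u(t)\ln u(t)\le\int u(0)\ln u(0)$. This is the claim in the variable $z$.
\end{proof}

\subsection{Weighted Entropy}\label{sec2.5}

We now build the weight in \eqref{a9}. As no good pointwise bound on $\bar v$ is available, we truncate the density before taking its primitive. Set $s_0:=T^{-1/3}$ and $s_1:=T^{-3/10}$. Let $\Phi\in C^1([0,\infty))$ be the concave function defined by $\Phi(0)=0$ and
\begin{equation*}
\Phi'=1\ \text{ on }[0,s_0]\ ,\qquad\Phi'(s)=\frac{\ln(s_1/s)}{\ln(s_1/s_0)}\ \text{ on }[s_0,s_1]\ ,\qquad\Phi'=0\ \text{ on }[s_1,\infty)\ .
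\end{equation*}
Then
\begin{equation}
\min\{s,s_0\}\le\Phi(s)\le\min\{s,s_1\}\ ,\qquad s\Phi'(s)\le\Phi(s)\ ,\qquad s|\Phi''(s)|\le\frac{30}{\ln T}\ . \label{b19}
\end{equation}
For $\delta\in(0,1]$ and $m\in[0,1]$, let $\zeta_0(m):=1-\sqrt m$ and $\zeta(m):=1+2\delta-\sqrt{m+\delta^2}$, so that $\delta\le\zeta-\zeta_0\le2\delta$ and $\zeta\le2$. We define
\begin{equation*}
W(t,z):=\int_{-\infty}^z\Phi(\bar v(t,y))\dd y\in[0,1]\ ,\qquad Z:=\zeta(W)\ .
\end{equation*}
Constants which also depend on $\delta$ are denoted by $C_\delta$, and $T$ is assumed to be large in terms of $\delta$. By Lemma~\ref{Lem3}~(iii),
\begin{equation}
\partial_t\bar v+\partial_z\left(\bar v^2+r\right)=\omega*\mathcal R\ ,\qquad r:=\omega*J(v)-\bar v^2\ ,\qquad|r|\le C\left(\bar v\sigma+\sigma^2\right)\ . \label{b20}
\end{equation}

\begin{lemma}\label{Lem9}
Let $\lambda$ be a $C^1$-function on a subinterval of $[0,T]$ with values in $[T^{-1},s_0/2]$, and let $L:=\ln(v/\lambda)$. On that interval,
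\begin{equation*}
\frac{\mathrm d}{\mathrm dt}\int ZvL\dd z\le\frac12\int\zeta'(W)\Phi(\bar v)\bar v^2\dd z-\frac{\lambda'}\lambda\int Zv\dd z+C_\delta\mathcal E\ ,
\end{equation*}
where
\begin{equation*}
\mathcal E:=T^{-1/30}\left(\frac{\|\bar v\|_2^2}{\sqrt T}+\|\sigma\|_2^2\right)+\frac{\|\sigma\|_2^2}{\ln T}\int v|L|\dd z+T^{-2}\ .
\end{equation*}
\end{lemma}

\begin{proof}
We estimate the terms in \eqref{b17}. Since $s_1\|\bar v\|_2\|\sigma\|_2\le T^{-11/20}\|\bar v\|_2^2+T^{-1/20}\|\sigma\|_2^2$, we have
\begin{equation}
\left(s_1\|\bar v\|_2\|\sigma\|_2+s_1^2\|\bar v\|_2^2+s_1\|\sigma\|_2^2\right)\ln T\le C\mathcal E\ . \label{b21}
\end{equation}

\noindent\textit{Step 1: Expansion of the weight.} From $\Phi'(s)\le s_1/s$, \eqref{b8}, and \eqref{b9}, we get
\begin{equation*}
|\Phi(\bar v(z+s))-\Phi(\bar v(z))|\le Cs_1e^{2\nu|s|}\frac{\sigma(z)}{\bar v(z)}\ .
\end{equation*}
Since $\partial_zW=\Phi(\bar v)\in[0,s_1]$, Taylor's formula for $\zeta$ gives
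\begin{equation}
\left|Z(z+s)-Z(z)-s\,\zeta'(W(z))\Phi(\bar v(z))\right|\le C_\delta|s|e^{3\nu|s|}\left(s_1\frac{\sigma(z)}{\bar v(z)}+s_1^2\right)\ . \label{b22}
\end{equation}
By \eqref{b1}, \eqref{b6}, and $\nu=\gamma/5$, both $aje^{3\nu j}$ and $|hg|e^{3\nu|h|}$ are bounded by $C\omega$, while $aj$ and $hg$ have integral one. We thus deduce from \eqref{b22} and Lemma~\ref{Lem3}~(i) that
\begin{align}
\left|\mathcal LZ-\zeta'(W)\Phi(\bar v)\bar v\right|&\le C_\delta\left(s_1\sigma+s_1^2\bar v\right)\ , \label{b23}\\
\left|\int g(h)\left[Z-Z(\cdot-h)\right]v(\cdot-h)\dd h-\zeta'(W)\Phi(\bar v)\bar v\right|&\le C_\delta\left(s_1\sigma+s_1^2\bar v\right)\ . \label{b24}
\end{align}

\noindent\textit{Step 2: The quadratic term.} With $w:=\sqrt Z\,v$, we have
\begin{align*}
\int Zv\,(g*v)&=\int w\,(g*w)+\frac12\iint g(h)\left[Z(z)-Z(z-h)\right]v(z)v(z-h)\dd z\dd h\\
&\qquad+\frac12\iint g(h)\left(\sqrt{Z(z)}-\sqrt{Z(z-h)}\right)^2v(z)v(z-h)\dd z\dd h\ .
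\end{align*}
Since $Z\ge\delta$ and $|\partial_zZ|\le C_\delta s_1$, the last term is at most $C_\delta s_1^2\int v\bar v$. For the same reason, $\sqrt{Z(z-h)}\le\frac43\sqrt{Z(z')}$ when $|h|\le4$, $z'=z+j(h)$, and $T$ is large. Furthermore,
\begin{equation*}
\left(\sqrt{w(z')}-\sqrt{w(z)}\right)^2\le\frac32\sqrt{Z(z')}\left(\sqrt{v(z')}-\sqrt{v(z)}\right)^2+C_\delta s_1^2v(z)\ .
\end{equation*}
Hence $D(w)\le2D_Z(v)+C_\delta s_1^2\int v\bar v$. We now use \eqref{b13} for the first term and \eqref{b24} for the second, and replace $v$ by $\bar v$ with the help of \eqref{b10}. In view of \eqref{b21}, this gives
\begin{equation}
\int Zv\,(g*v)\dd z-D_Z(v)\le\frac12\int\zeta'(W)\Phi(\bar v)\bar v^2\dd z+C_\delta\mathcal E\ . \label{b25}
\end{equation}

\noindent\textit{Step 3: The transport term.} Let $\Psi(s):=\int_0^s2s'\Phi'(s')\dd s'$. By \eqref{b20} and an integration by parts,
\begin{equation*}
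\partial_tW=-\Psi(\bar v)-\Phi'(\bar v)r+\int_{-\infty}^z\left[\Phi''(\bar v)\,\partial_z\bar v\ r+\Phi'(\bar v)\,(\omega*\mathcal R)\right]\dd y\ .
\end{equation*}
By \eqref{b9}, \eqref{b19}, and \eqref{b20}, $|\Phi''(\bar v)\,\partial_z\bar v\ r|\le C\sigma^2/\ln T$. Setting $\Theta(s):=s\Phi(s)-\Psi(s)$ and recalling \eqref{b23}, we obtain
\begin{equation*}
\left|\partial_tZ+\mathcal LZ-\zeta'(W)\Theta(\bar v)\right|\le C_\delta\left(s_1\sigma+s_1^2\bar v+\Phi'(\bar v)\sigma^2\right)+C_\delta\left(\frac{\|\sigma\|_2^2}{\ln T}+T^{-3}\right)\ .
\end{equation*}
We integrate this inequality against $v|L|$. The second bracket contributes at most $C_\delta\mathcal E$. The first one is bounded, so that \eqref{b16} allows us to replace $v|L|$ by $Cv\ln T$, at the cost of $C_\delta T^{-3}$. Since $\Phi'(\bar v)\le s_1/\bar v$, its contribution is also at most $C_\delta\mathcal E$, by \eqref{b10} and \eqref{b21}.

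Finally, $\Theta'=\Phi-s\Phi'$ is non-negative and vanishes on $[0,s_0]$, whence $0\le\Theta(s)\le s_1s\mathbf 1_{(s_0,\infty)}(s)$. At points where $L<0$ and $\bar v>s_0$, we have $v|L|\le\lambda\le\bar v-v$. As $\zeta'<0$,
\begin{equation*}
\int vL\,\zeta'(W)\Theta(\bar v)\dd z\le C_\delta s_1\int\bar v|v-\bar v|\dd z\le C_\delta\mathcal E\ .
\end{equation*}
Thus $\int vL(\partial_tZ+\mathcal LZ)\le C_\delta\mathcal E$, and the lemma follows from \eqref{b17} and \eqref{b25}.
\end{proof}

\subsection{Moment Estimates}\label{sec2.6}

A first use of Lemma~\ref{Lem9} bounds the logarithmic moment, with the loss of a factor $\ln T$. We set
\begin{equation*}
\Delta:=\|v-\bar v\|_1+\|\bar v-\Phi(\bar v)\|_1\ .
\end{equation*}

\begin{lemma}\label{Lem10}
We have
\begin{equation}
\int_0^T\|\bar v\|_2^2\dd t+\sup_{t\in[0,T]}\|v(t)\|_*\le C\sqrt T\ln T\ , \label{b26}
\end{equation}
\begin{equation}
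\int_0^T\|r\|_1\dd t\le CT^{1/4}\ln T\ ,\qquad\int_0^T\Delta\dd t\le CT^{5/6}\ln T\ . \label{b27}
\end{equation}
Moreover, $\|u(t)\|_*\le C\sqrt t\ln t$ for all large $t$.
\end{lemma}

\begin{proof}
Let $X:=\int_0^T\|\bar v\|_2^2\dd t\le T$. We integrate Lemma~\ref{Lem9} over $(0,T)$ with $\delta=1$ and $\lambda=T^{-1/2}$. Then $\zeta'\le-1/3$, and \eqref{b16} and \eqref{b18} give
\begin{equation*}
\int_0^T\!\!\int\Phi(\bar v)\bar v^2\dd z\dd t\le C\ln T+CT^{-1/30}\frac X{\sqrt T}\ .
\end{equation*}
By \eqref{b19}, $\bar v^2\le T^{-1/2}\bar v+\sqrt T\,\Phi(\bar v)\bar v^2$. Hence $X\le C\sqrt T\ln T+CT^{-1/30}X$, which is the first bound in \eqref{b26}. The bound on $r$ follows from it, \eqref{b18}, and \eqref{b20}. Next, by Lemma~\ref{Lem7},
\begin{equation}
M'=\int J(v)\dd z+\int z\mathcal R\dd z\le\|\bar v\|_2^2+\|r\|_1+CT^{-3}\ . \label{b28}
\end{equation}
With \eqref{b14}, this gives the second bound in \eqref{b26}, and the choice $T=t$ gives the bound on $\|u(t)\|_*$.

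Finally, $\bar v-\Phi(\bar v)\le\bar v^2/s_0$. Using Lemma~\ref{Lem3}~(ii) for $|z|\le T^{2/3}$ and \eqref{b26} for $|z|>T^{2/3}$, we obtain
\begin{equation*}
\Delta\le CT^{1/3}\|\sigma\|_2+CT^{-1/6}\ln T+T^{1/3}\|\bar v\|_2^2\ ,
\end{equation*}
and we integrate in time.
\end{proof}

We next sharpen the entropy bounds on the shorter interval $[t_0,T]$, where
\begin{equation*}
t_0:=Te^{-\ell}\ ,\qquad\ell:=(\ln T)^{1/3}\ .
\end{equation*}
From now on, $V(t,z):=\int_{-\infty}^zv(t,y)\dd y$ and $\bar V:=\omega*V$. We write $o(1)$ for quantities which tend to zero as $T\to\infty$, for fixed $\delta$ and uniformly in the other variables.

\begin{lemma}\label{Lem11}
For $t\in[t_0,T]$,
\begin{equation*}
\int_{t_0}^T\|\sigma\|_2^2\dd t'+\int v\left|\ln\left(v\sqrt t\right)\right|\dd z\le C\ell\ ,\qquad\|V-\bar V\|_\infty+\|V-W\|_\infty\le\frac{C\ell}{\ln T}\ .
\end{equation*}
\end{lemma}

\begin{proof}
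By Lemma~\ref{Lem10}, there is $t_1\in(0,t_0)$ at which $\|\bar v\|_2^2\le Ce^\ell T^{-1/2}\ln T$ and $\Delta\le T^{-1/7}$. At that time, \eqref{b16} and Jensen's inequality give
\begin{equation*}
\int v\ln\left(v\sqrt T\right)\dd z\le1+\int\bar v\ln\left(\bar v\sqrt T\right)\dd z\le1+\ln\left(\sqrt T\|\bar v\|_2^2\right)\le C\ell\ .
\end{equation*}
On the other hand, \eqref{b15} with $R=1/\lambda=\sqrt T\ln T$ and \eqref{b26} show that $\int v\ln_-(v\sqrt T)\le C+\ln\ln T\le C\ell$ on $[0,T]$. Integrating \eqref{b18} from $t_1$, and noting that $|\ln(t/T)|\le\ell$, we obtain the first estimate.

Since $\ln(s_0\sqrt t)\ge(\ln T)/7$, this estimate and Jensen's inequality imply
\begin{equation*}
\int(\bar v-s_0)_+\dd z\le\int(v-s_0)_+\dd z\le\frac{C\ell}{\ln T}\ .
\end{equation*}
Therefore $0\le\bar V-W\le C\ell/\ln T$ and $|V(t,z+s)-V(t,z)|\le s_0|s|+C\ell/\ln T$, which give the second estimate.
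\end{proof}

The last preliminary result says that the mass travels at least as fast as in the $N$-wave.

\begin{lemma}\label{Lem12}
For $t\in[t_0,T]$ and $y\in[0,2]$,
\begin{equation*}
V\left(t,y\sqrt t\right)\le\frac{y^2}4+o(1)\ ,\qquad\mu(t):=\frac{M(t)}{\sqrt t}-\frac43\ge-o(1)\ .
\end{equation*}
\end{lemma}

\begin{proof}
Let $R:=T^{3/8}$, $c:=(y\sqrt t+2R)/t$, and $z_0\in[-2R,-R]$. By \eqref{b20}, along the line $\tau\mapsto(\tau,z_0+c\tau)$,
\begin{equation*}
\frac{\mathrm d}{\mathrm d\tau}\bar V\le c\bar v-\bar v^2+|r|+CT^{-3}\le\frac{c^2}4+|r|+CT^{-3}\ .
\end{equation*}
We integrate over $(0,t)$ and average in $z_0$. Since $\bar V$ is non-decreasing in $z$, \eqref{b14} and \eqref{b27} give
\begin{equation*}
\bar V\left(t,y\sqrt t\right)\le\frac14\left(y+\frac{2R}{\sqrt t}\right)^2+\frac{CT^{1/4}\ln T}R=\frac{y^2}4+o(1)\ .
\end{equation*}
Lemma~\ref{Lem11} transfers this bound to $V$. The second claim follows, because $M\ge\int_0^\infty(1-V)\dd z-C$ by \eqref{b14} and $\int_0^2(1-y^2/4)\dd y=4/3$.
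\end{proof}

\subsection{Convergence}\label{sec2.7}

We now couple the weighted entropy with the logarithmic moment. For $t\in[t_0,T]$, let
\begin{equation*}
\mathcal H(t):=\int Zv\ln\left(v\sqrt t\right)\dd z\ ,\qquad G(t):=\mathcal H(t)+\frac5{18}+\frac{\mu(t)}2\ .
\end{equation*}
The constant is dictated by $\int_0^1\zeta_0(m)\ln\sqrt m\dd m=-5/18$. We also record that
\begin{equation}
\int_0^1\zeta_0\dd m=\frac13\ ,\qquad0\le\ln\sqrt{m+\delta^2}-\ln\sqrt m\le\frac\delta{\sqrt m}\ . \label{b29}
\end{equation}
Recall that constants denoted by $C$ do not depend on $\delta$.

\begin{lemma}\label{Lem13}
We have $G\le C\sqrt\delta+o(1)$ on $[T/2,T]$, and
\begin{equation}
\frac14\int_{T/2}^T\mu(t)\frac{\mathrm dt}t\le G(T/2)-G(T)+C\delta+o(1)\ . \label{b30}
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{Lem9} on $[t_0,T]$ with $\lambda(t)=t^{-1/2}$, and set
\begin{equation*}
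\mathcal E_1:=\mathcal E+\frac{\|r\|_1}{\sqrt t}+\frac{\Delta\ln T}t\ .
\end{equation*}
Since $\ell^2/\ln T\to0$, Lemmas~\ref{Lem10} and~\ref{Lem11} show that $\int_{t_0}^T\mathcal E_1\dd t=o(1)$. Let
\begin{equation*}
S:=\sqrt{W+\delta^2}\le2\ ,\qquad U:=\sqrt t\,\Phi(\bar v)\ ,\qquad P:=\int\frac{(U-S)^2}S\,\Phi(\bar v)\dd z\ .
\end{equation*}
By Lemma~\ref{Lem9} and \eqref{b28},
\begin{equation*}
tG'\le\sqrt t\int\bar v^2\left(\frac12-\frac U{4S}\right)\dd z+\frac12\int Zv\dd z-\frac13-\frac\mu4+C_\delta t\mathcal E_1\ .
\end{equation*}
Where $\bar v\ne\Phi(\bar v)$, we have $U\ge s_0\sqrt t\ge4$ and the bracket is non-positive. We may thus replace $\bar v^2$ by $\Phi(\bar v)^2$, so that the first term is at most
\begin{equation*}
\int\left(\frac U2-\frac{U^2}{4S}\right)\Phi(\bar v)\dd z=\frac14\int S\,\Phi(\bar v)\dd z-\frac P4\ .
\end{equation*}
The change of variable $m=W(t,z)$ maps $\Phi(\bar v)\dd z$ to the Lebesgue measure on an interval $(0,m_\infty)$ with $1-\Delta\le m_\infty\le1$. Hence $\int S\,\Phi(\bar v)\le2/3+\delta$ and $\int Zv\le1/3+2\delta+2\Delta$. The numerical constants cancel, and we arrive at
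\begin{equation}
tG'\le-\frac{P+\mu}4+C\delta+C_\delta t\mathcal E_1\ . \label{b31}
\end{equation}
This gives \eqref{b30}.

We next bound $G$ by $P+\mu$. By \eqref{b16}, and then by $\ln U\le\ln S+(U-S)/S$, \eqref{b29}, and the Cauchy--Schwarz inequality,
\begin{align*}
\mathcal H&\le\int\zeta(W)\,\Phi(\bar v)\ln U\dd z+C\Delta\ln T+CT^{-3}\\
&\le-\frac5{18}+C\delta+2\left(P\int_0^1\frac{\mathrm dm}{\sqrt m}\right)^{1/2}+C_\delta t\mathcal E_1\ .
\end{align*}
By Lemma~\ref{Lem12}, $\mu+\delta\ge0$ for large $T$, whence $\mu/2\le(\mu+\delta)/\sqrt\delta$. With Young's inequality, we obtain
\begin{equation*}
G\le\frac{P+\mu}{\sqrt\delta}+C\sqrt\delta+C_\delta t\mathcal E_1\ .
\end{equation*}
Inserting this in \eqref{b31} gives $tG'\le-\sqrt\delta\,G/4+C\delta+C_\delta t\mathcal E_1$. Finally, $G(t_0)\le C\ln T$ by \eqref{b14}, the last assertion of Lemma~\ref{Lem10}, and Lemma~\ref{Lem11}. Therefore, for $t\in[T/2,T]$,
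\begin{equation*}
G(t)\le Ce^{-\sqrt\delta\,\ell/4}\ln T+C\sqrt\delta+o(1)=C\sqrt\delta+o(1)\ .\qedhere
\end{equation*}
\end{proof}

Conversely, $G$ controls the distance to the $N$-wave.

\begin{lemma}\label{Lem14}
Let $n:=V/\sqrt{t(V+\delta^2)}$. For $t\in[T/2,T]$,
\begin{equation*}
\int\zeta_0(V)\left(\sqrt v-\sqrt n\right)^2\dd z+\frac12\int_0^\infty\left(\sqrt{V(t,y\sqrt t)}-\min\left\{\frac y2,1\right\}\right)^2\dd y\le G(t)+C\delta+o(1)\ .
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{b14} and \eqref{b15} with $\lambda=t^{-1/2}$ and $R=8\sqrt t$, we have $\mathcal H\ge-M/(4\sqrt t)-C$. Lemma~\ref{Lem13} then gives $M\le C\sqrt t$, and thus $\int v\ln_-(v\sqrt t)\le C$. By Lemma~\ref{Lem11}, replacing $\zeta(W)$ by $\zeta(V)$ in $\mathcal H$ costs at most $C_\delta\ell^2/\ln T$. Since $0\le\zeta-\zeta_0\le2\delta$, we get
\begin{equation*}
\mathcal H\ge\int\zeta_0(V)\,v\ln\left(v\sqrt t\right)\dd z-C\delta-o(1)\ .
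\end{equation*}
Let $\mathcal B$ be the first integral in the statement. We use $v\ln(v/n)\ge v-n+(\sqrt v-\sqrt n)^2$, the change of variable $m=V(t,z)$, and \eqref{b29}, to find
\begin{equation*}
\int\zeta_0(V)\,v\ln\left(v\sqrt t\right)\dd z\ge\mathcal B-\frac5{18}+\frac13-C\delta-\int\zeta_0(V)n\dd z\ .
\end{equation*}
Set $p(y):=1-\sqrt{V(t,y\sqrt t)}$. Since $\sqrt t\,n\le\min\{\sqrt V,V/\delta\}$ and $\int_{-\infty}^0V\dd z\le C$, we have
\begin{equation*}
\int\zeta_0(V)n\dd z\le\int_0^\infty p(1-p)\dd y+o(1)\ ,\qquad\frac\mu2=\int_0^\infty\left(p-\frac{p^2}2\right)\dd y-\frac23+o(1)\ .
\end{equation*}
Collecting these estimates,
\begin{equation*}
G\ge\mathcal B+\frac12\int_0^\infty p^2\dd y-\frac13-C\delta-o(1)\ .
\end{equation*}
The function $p_\star(y):=(1-y/2)_+$ satisfies $\int_0^\infty p_\star^2=2/3$, and $p\ge p_\star-o(1)$ on $[0,2]$ by Lemma~\ref{Lem12}. Hence $\int_0^\infty p^2\ge2/3+\int_0^\infty(p-p_\star)^2-o(1)$, and the proof is complete.
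\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}~(a): Convergence to the $N$-wave]
By Lemmas~\ref{Lem13} and~\ref{Lem14}, the left-hand side in Lemma~\ref{Lem14} at $t=T$ is at most $C\sqrt\delta+o(1)$. Its second term does not depend on $\delta$, and therefore tends to zero as $T\to\infty$. Since $V$ is a distribution function and the limit is continuous,
\begin{equation*}
\sup_{y\in\R}\left|\sqrt{V(T,y\sqrt T)}-\min\left\{\frac{y_+}2,1\right\}\right|\longrightarrow0\ .
\end{equation*}
Fix $\kappa\in(0,1)$ and let $I_T:=(0,(2-\kappa)\sqrt T)$. On $I_T$, we have $\zeta_0(V)\ge\kappa/4$ for large $T$. Since $|\sqrt T\,n-\sqrt V|\le\delta$, we also have $\sqrt T\,|n-\mathcal N|\le\delta+o(1)$ there. Consequently,
\begin{equation*}
\limsup_{T\to\infty}\int_{I_T}\left(\sqrt{v(T)}-\sqrt{\mathcal N(T)}\right)^2\dd z\le\frac{C\sqrt\delta}\kappa\ .
\end{equation*}
We let $\delta\to0$ and then $\kappa\to0$. Since $v(T)$ and $\mathcal N(T)$ are probability densities, $\|v(T)-\mathcal N(T)\|_1\to0$, and thus
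\begin{equation}
\|\rho*u(T)-\mathcal N(T)\|_1\longrightarrow0\ . \label{b32}
\end{equation}

It remains to remove the mollification. Let $b\in[T^{-N},1]$, $I_i:=[ib,(i+1)b)$, and let $E_s$ be the closed $s$-neighbourhood of $b\mathbb Z$. Since $\rho$ is supported in $[-2\sqrt\varepsilon,2\sqrt\varepsilon]$,
\begin{equation*}
\sum_{i\in\mathbb Z}\left|u(T,I_i)-\int_{I_i}\rho*u(T)\dd z\right|\le2u\left(T,E_{2\sqrt\varepsilon}\right)\le2\int_{E_{4\sqrt\varepsilon}}\rho*u(T)\dd z\le\frac{C\sqrt\varepsilon}b+o(1)\ ,
\end{equation*}
by \eqref{b32}. As $\sqrt\varepsilon/b\le1/T$, another use of \eqref{b32} proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}~(b): Growth of the logarithmic moment]
Let $\mu_0(t):=t^{-1/2}\int z\,u(t,\mathrm dz)-4/3$. By \eqref{b14}, $\mu_0=\mu+o(1)$ on $[T/2,T]$, so that $\liminf_{t\to\infty}\mu_0(t)\ge0$ by Lemma~\ref{Lem12}. Lemma~\ref{Lem14} gives $G(T)\ge-C\delta-o(1)$. We infer from Lemma~\ref{Lem13}, letting $T\to\infty$ and then $\delta\to0$, that
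\begin{equation*}
\lim_{T\to\infty}\int_{T/2}^T|\mu_0(t)|\frac{\mathrm dt}t=0\ .
\end{equation*}
By Lemma~\ref{Lem1}, $t\mapsto\sqrt t\,(\mu_0(t)+4/3)$ is non-decreasing. If $\mu_0(T/2)\ge c>0$, we would therefore have $\mu_0\ge c/2$ on $[T/2,(1+c')T/2]$ for some $c'\in(0,1)$ depending only on $c$. This is impossible for large $T$, so $\mu_0(t)\to0$. Undoing the normalisation $A=\varrho=1$ gives (b).
\end{proof}

\section{Dissipative Kernels: Examples}\label{sec3}

It remains to check \eqref{a7} for the family \eqref{a4}. In this section, $\mathrm B$ and $\Gamma$ are Euler's functions and $\psi:=\Gamma'/\Gamma$.

\begin{proof}[Proof of Theorem~\ref{Thm2}]
For $\alpha=1$, $\Lambda_{k_1}=0$ and there is nothing to prove. Let $\beta:=\alpha-1\in(0,2]$. The substitutions $\theta=1/(1+e^h)$ and $\theta=e^{-|h|}$ in the two terms of \eqref{a6} give
\begin{align*}
\int\Lambda_{k_\alpha}(h)e^{-i\xi h}\dd h&=\mathrm B(\beta+i\xi,\beta-i\xi)-2\,\mathrm{Re}\,\mathrm B(\beta+i\xi,\beta+1)\\
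&=\frac{|\Gamma(\beta+i\xi)|^2}{\Gamma(2\beta)}\left(1-E(\xi)\right)\ ,
\end{align*}
where
\begin{equation*}
E(\xi):=\mathrm{Re}\,\frac{\Gamma(\beta)\Gamma(2\beta+1)}{\Gamma(\beta-i\xi)\Gamma(2\beta+1+i\xi)}\ .
\end{equation*}
We have to show that $E\le E(0)=1$.

We first check that $E''(0)<0$. For $n\ge1$, set
\begin{equation*}
d_n:=\frac1{\beta+n}-\frac1{2\beta+n}=\frac\beta{(\beta+n)(2\beta+n)}>0\ .
\end{equation*}
The series expansions of $\psi$ and $\psi'$ yield
\begin{equation*}
\psi(2\beta+1)-\psi(\beta)=\frac1\beta+\sum_{n\ge1}d_n\ ,\qquad\psi'(\beta)+\psi'(2\beta+1)=\frac1{\beta^2}+\sum_{n\ge1}\left(d_n^2+\frac{2d_n}\beta\right)\ ,
\end{equation*}
and therefore
\begin{equation*}
E''(0)=\psi'(\beta)+\psi'(2\beta+1)-\left(\psi(2\beta+1)-\psi(\beta)\right)^2=\sum_{n\ge1}d_n^2-\Big(\sum_{n\ge1}d_n\Big)^2<0\ .
\end{equation*}

Next, we recall Cauchy's beta integral \cite[Section~5.12]{NIST10}: for $p>0$ and $b\in\mathbb C$,
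\begin{equation*}
\int_0^{\pi/2}(\cos s)^{p-1}\cos(bs)\dd s=\frac{2^{-p}\pi\,\Gamma(p)}{\Gamma((p+b+1)/2)\,\Gamma((p-b+1)/2)}\ .
\end{equation*}
With $p=3\beta$ and $b=\beta+1+2i\xi$, it shows that, for some $c_\beta>0$,
\begin{equation*}
E(\xi)=\int_0^{\pi/2}F(s)\cosh(2\xi s)\dd s\ ,\qquad F(s):=c_\beta(\cos s)^{3\beta-1}\cos((\beta+1)s)\ .
\end{equation*}
Let $s_\star:=\pi/(2\beta+2)$. Since $\beta\le2$, $F$ is positive on $(0,s_\star)$ and negative on $(s_\star,\pi/2)$. The function $\varphi(s):=(\cosh(2\xi s)-1)/s^2$ is non-negative and non-decreasing, so that $F\varphi\le F\varphi(s_\star)$ on $(0,\pi/2)$. Hence
\begin{equation*}
E(\xi)-1=\int_0^{\pi/2}s^2F(s)\varphi(s)\dd s\le\varphi(s_\star)\int_0^{\pi/2}s^2F(s)\dd s=\frac{\varphi(s_\star)}4E''(0)\le0\ .
\end{equation*}
Thus $k_\alpha$ is dissipative for $\alpha\in[1,3]$, and Theorem~\ref{Thm1} applies with $k=k_\star=k_\alpha$. Finally, $k_\alpha\to k_3$ in $C^{0,1}([0,1])$ as $\alpha\to3$. Applying Theorem~\ref{Thm1} with $k_\star=k_3$ and $\gamma=1$ provides $\alpha_0>3$.
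\end{proof}

\begin{thebibliography}{99}

\bibitem{BLL19}
J.~Banasiak, W.~Lamb, and Ph.~Lauren\c cot, \emph{Analytic Methods for Coagulation-Fragmentation Models}, CRC Press, Boca Raton, 2019.

\bibitem{BNK12}
E.~Ben-Naim and P.~L. Krapivsky, \emph{Discrete analogue of the Burgers equation}, J. Phys. A, 45 (2012), 455003.

\bibitem{BNV19}
M.~Bonacini, B.~Niethammer, and J.~J.~L. Vel\'azquez, \emph{Self-similar solutions to coagulation equations with time-dependent tails: the case of homogeneity one}, Arch. Ration. Mech. Anal., 233 (2019), pp.~1--43.

\bibitem{Buro83}
A.~V. Burobin, \emph{Existence and uniqueness of the solution of the Cauchy problem for a spatially nonhomogeneous coagulation equation}, Differ. Equ., 19 (1983), pp.~1187--1197.

\bibitem{CCS19}
M.~Colombo, G.~Crippa, and L.~V. Spinolo, \emph{On the singular local limit for conservation laws with nonlocal fluxes}, Arch. Ration. Mech. Anal., 233 (2019), pp.~1131--1167.

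\bibitem{DOW04}
C.~De~Lellis, F.~Otto, and M.~Westdickenberg, \emph{Minimal entropy conditions for Burgers equation}, Quart. Appl. Math., 62 (2004), pp.~687--700.

\bibitem{HNV17}
M.~Herrmann, B.~Niethammer, and J.~J.~L. Vel\'azquez, \emph{Instabilities and oscillations in coagulation equations with kernels of homogeneity one}, Quart. Appl. Math., 75 (2017), pp.~105--130.

\bibitem{KaIt40}
Y.~Kawada and K.~It\^o, \emph{On the probability distribution on a compact group. I}, Proc. Phys.-Math. Soc. Japan, 22 (1940), pp.~977--998.

\bibitem{Laur19}
Ph.~Lauren\c cot, \emph{Mass-conserving solutions to coagulation-fragmentation equations with balanced growth}, arXiv preprint, January 2019.

\bibitem{Leyv03}
F.~Leyvraz, \emph{Scaling theory and exactly solved models in the kinetics of irreversible aggregation}, Phys. Rep., 383 (2003), pp.~95--212.

\bibitem{LiPi84}
T.-P. Liu and M.~Pierre, \emph{Source-solutions and asymptotic behavior in conservation laws}, J. Differential Equations, 51 (1984), pp.~419--441.

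\bibitem{MePe04}
G.~Menon and R.~L. Pego, \emph{Approach to self-similarity in Smoluchowski's coagulation equations}, Comm. Pure Appl. Math., 57 (2004), pp.~1197--1232.

\bibitem{NIST10}
F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert, and C.~W. Clark, eds., \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, Cambridge, 2010.

\bibitem{Pano94}
E.~Yu. Panov, \emph{Uniqueness of the solution of the Cauchy problem for a first order quasilinear equation with one admissible strictly convex entropy}, Math. Notes, 55 (1994), pp.~517--525.

\bibitem{vDE88}
P.~G.~J. van Dongen and M.~H. Ernst, \emph{Scaling solutions of Smoluchowski's coagulation equation}, J. Statist. Phys., 50 (1988), pp.~295--329.

\end{thebibliography}

\end{document}
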